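\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defprop}[theorem]{Definition-Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
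\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathbf{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Exact transformation rules under finite covers]{Exact transformation rules for $F$-signatures and splitting ratios under finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvajal-Rojas and St\"abler described how $F$-signatures and splitting ratios change under a finite cover, given a section of the relative canonical module that is surjective and respects maximal ideals. We prove an exact rule for $F$-signatures without either hypothesis, and one for splitting ratios without the second. We also find the necessary and sufficient condition for the rule to reduce to its leading term. It is expressed by an ideal that extends the test ideal to pairs of positive $F$-signature.
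\end{abstract}
\maketitle

\section{Introduction}

We study how the numerical measures of $F$-regularity change along a finite cover. Let $(R,\m,k)$ be an $F$-finite local domain of characteristic $p>0$ with field of fractions $K$, and let $\sC$ be a Cartier algebra acting on $R$. The \emph{$F$-signature} $s(R,\sC)$ is the asymptotic proportion of $F^e_*R$ that the maps in $\sC$ split off as a free summand. It is positive exactly when $(R,\sC)$ is $F$-regular. An $F$-pure pair becomes $F$-regular modulo its \emph{splitting prime} $\beta(R,\sC)$, and the $F$-signature of the quotient is the \emph{splitting ratio} $r(R,\sC)$.

Let $R\subset (S,\n,l)$ be a finite local extension, with corresponding cover $f$. Put $L\coloneqq S\otimes_RK$ and $[L:K]\coloneqq\dim_KL$. Fix $T\in\Hom_R(S,R)$ such that the form $(x,y)\mapsto T(xy)$ is nondegenerate, and suppose that $\sC$ is $T$-transposable, so that $f^*\sC$ acts on $S$; see Setup~\ref{set.main}. Write $\p\coloneqq\beta(R,\sC)$ and $\q\coloneqq\beta(S,f^*\sC)$. Building on \cite{ST14,CRST18,CR22}, Carvajal-Rojas and St\"abler proved in \cite[Theorem C]{CRS23} that if
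\begin{equation}\label{eq.H}
T(S)=R\quad\text{and}\quad T(\n)\subset\m,
\end{equation}
then
\begin{equation}\label{eq.oldsig}
[l:k]\cdot s(S,f^*\sC)=[L:K]\cdot s(R,\sC)
\end{equation}
and, in the $F$-pure case,
\begin{equation}\label{eq.oldratio}
\q\cap R=\p\quad\text{and}\quad[l:k]\cdot r(S,f^*\sC)=[\kappa(\q):\kappa(\p)]\cdot r(R,\sC).
\end{equation}
They also gave examples in which \eqref{eq.oldsig} fails when either half of \eqref{eq.H} is dropped. The first half excludes wild covers, and the second excludes covers as simple as $k[\![x^2,y^2]\!]\subset k[\![x^2,xy,y^2]\!]$ with $T$ a generator of $\Hom_R(S,R)$.

Less is known outside \eqref{eq.H}. For full Cartier algebras, Tucker proved the inequality $\frk_R(S)\cdot s(S)\le[L:K]\cdot s(R)$, with equality if $S$ is regular \cite[Corollary 4.13]{Tuc12}. Smirnov and Tucker recently obtained a transformation inequality for the dual $F$-signature \cite{SmT26}. Carvajal-Rojas and Fayolle described the behavior of centers of $F$-purity in terms of tame ramification \cite{CRF23}. For wild linear quotients of a polynomial ring, the asymptotic decomposition of $F^e_*R$ was found by Hashimoto--Symonds and Hashimoto--Kobayashi \cite{HS17,HK23}.

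Our first result identifies the optimal hypothesis. To a local ring $S$ with a Cartier algebra $\sD$ we attach a proper ideal $\fj(S,\sD)\subset\hat S$, its \emph{signature ideal}. If $S$ is a complete domain and $\sD$ is nonzero in some positive degree, this ideal cuts out the locus where the $F$-signature is minimal. If moreover $s(S,\sD)=0$, it is the test ideal (Theorem~\ref{thm.ideal}). Let $\eta$ be the rank of the form $T(xy)$ modulo $\m$. Under \eqref{eq.H} we have $\eta=[l:k]$.

\begin{theoremA}[Theorem~\ref{thm.criterion}]
For all $T$ and $\sC$ as above,
\[
\eta\cdot s(S,f^*\sC)\le[L:K]\cdot s(R,\sC).
\]
Equality holds if and only if $\hat T\big(\fj(S,f^*\sC)\big)\subset\m\hat R$.
\end{theoremA}

Thus the maximal ideal in \eqref{eq.H} should be replaced by the signature ideal. The resulting condition is strictly weaker, even for isolated singularities (Example~\ref{ex.nonreduced}).

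When the condition fails there is still an exact rule, in which $\eta$ is the first term of a series. Fix $n\geq1$ and let $p^{\delta}$ be the rank of $F_*R$. Start from $N_0=S$ and obtain $N_{j+1}$ from $F^n_*N_j$ by discarding the free $S$-summands that are split off by $(f^*\sC_n)^{j+1}$. Let $t_j$ be the number of free $R$-summands of $N_j$ split off by $T\circ(f^*\sC_n)^j$, so that $t_0=\eta$. Put
\[
\rho_n\coloneqq\sum_{j\geq0}\frac{t_j}{p^{nj\delta}},\qquad\rho\coloneqq\liminf_n\rho_n,
\]
where $n$ is taken more and more divisible. To treat non-surjective $T$, we count splittings modulo an $\m$-primary ideal $I$ instead of $\m$. This gives numbers $\rho(I)$ and $s_I(R,\sC)$, which are $\rho$ and $s(R,\sC)$ when $I=\m$; see Section~\ref{sec.cartier} and Definition~\ref{def.rho}.

\begin{theoremB}[Theorem~\ref{thm.exact}]
Let $I$ be an $\m$-primary ideal that does not contain $T(S)$, for instance $I=\m$ if $T$ is surjective. Then
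\[
s(S,f^*\sC)=\frac{[L:K]}{\rho(I)}\cdot s_I(R,\sC),
\]
where $1/\infty=0$. We have $\rho(I)=[l:k]$ if $T(\n)\subset I$, and $\rho(I)\geq2[l:k]$ otherwise. If $\sC$ is generated in degree $n$, the formula holds with the single series $\rho_n(I)$ in place of $\rho(I)$.
\end{theoremB}

For one fixed double cover and one fixed $T$, the number $\rho/[l:k]$ takes every value in $[2,\infty]$ as $\sC$ varies (Example~\ref{ex.range}). So the lower bound is sharp, and no constant depending only on $f$ and $T$ can take the place of $\rho$.

The same coefficients govern splitting primes and ratios. Define $\bar\rho$ like $\rho$, with $p^\delta$ replaced by the rank of $F_*(R/\p)$.

\begin{theoremC}[Theorem~\ref{thm.ratio} and Corollary~\ref{cor.converse}]
Suppose that $(R,\sC)$ is $F$-pure and $T$ is surjective. Then $\q\cap R=\p$ if and only if $\bar\rho<\infty$, in which case
\[
\bar\rho\cdot r(S,f^*\sC)=[\kappa(\q):\kappa(\p)]\cdot r(R,\sC).
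\]
In particular, \eqref{eq.oldratio} holds if and only if $T(\n)\subset\m$.
\end{theoremC}

Likewise, if $(R,\sC)$ is $F$-regular then \eqref{eq.oldsig} is equivalent to \eqref{eq.H}. Surjectivity can be weakened in Theorem~C, but we have no rule for the splitting ratio when $T(S)\subset\q$; see Remark~\ref{rem.wildratio}.

For full Cartier algebras one needs neither $T$ nor transposability, and the series turns Tucker's inequality into an equality (Theorem~\ref{thm.full}). Finally, for the covers considered in \cite{CRST18,CR22}, a rule with a single term survives in the wild case. One has to count a summand other than $R$.

\begin{theoremD}[Theorem~\ref{thm.wild}]
Let $R\subset S$ be a finite extension of henselian normal local domains. Suppose that it is quasi-\'etale, or a quasi-torsor under a finite group scheme stabilizing the closed point. Let $M\not\subset\n$ be an indecomposable summand of the $R$-module $S$, and let $\#(Y)$ denote the multiplicity of $M$ in an $R$-module $Y$. Then
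\[
\#(S)\cdot s(S)=[L:K]\cdot\lim_{e\to\infty}\frac{\#(F^e_*R)}{p^{e\delta}}.
\]
\end{theoremD}

Several of our tools come from earlier work. The estimates in Section~\ref{sec.prelim} are variants of those in \cite{Tuc12,BST12,PT18} and \cite[\S4]{CRS23}. Transposition of ideals is taken from \cite{CRF23}; see also \cite{JS22}. Lemma~\ref{lem.renewal} is the last-exit decomposition of renewal theory. For the module $F^e_*R$, without a Cartier algebra, it is used in \cite[\S2]{GHK26} to study generalized Hilbert--Kunz functions.

\section{Preliminaries}\label{sec.prelim}

We set up the linear algebra of pairings and recall the invariants of Cartier algebras. Lemmas~\ref{lem.rank} and \ref{lem.uniform} contain the estimates used throughout.

\begin{convention}
Rings are noetherian $F$-finite $\mathbb F_p$-algebras, and modules are finitely generated. We write $q\coloneqq p^e$ and use $\lambda$ for length. An ideal of a local ring is \emph{open} if it has finite colength; the unit ideal is allowed. For a local ring $(R,\m,k)$ we put $\delta=\delta(R)\coloneqq\dim R+\log_p[k:k^p]$. This number is preserved by finite local extensions, and $F^e_*R$ has rank $q^\delta$ if $R$ is a domain \cite{Kun76}. The symbols $\lim_e$, $\limsup_e$, $\liminf_e$ refer to the positive integers directed by divisibility. Ordinary limits are written $\lim_{e\to\infty}$. A product of sets of additive maps denotes the additive span of the composites.
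\end{convention}

\subsection{Paired modules}
Let $(R,\m,k)$ be a local ring. A \emph{paired module} $X=(N,\Lambda)$ is an $R$-module $N$ with a submodule $\Lambda\subset\Hom_R(N,R)$. Direct sums are formed termwise, and $\one\coloneqq(R,R)$. A \emph{matrix} of $X$ is a matrix $\big(\mu_i(x_j)\big)$, where the $\mu_i$ generate $\Lambda$ and the $x_j$ generate $N$. Its entries generate the \emph{value ideal} $\fv(X)\coloneqq\Lambda(N)$. For an open ideal $I$, put
\[
\rk_IX\coloneqq\lambda\big(N/\{x\in N\mid\Lambda(x)\subset I\}\big).
\]
This is the length of the image of any matrix of $X$ reduced modulo $I$. It is additive in $X$ and vanishes exactly when $\fv(X)\subset I$. Moreover,
\begin{equation}\label{eq.subadd}
\rk_IX\le\rk_{I\cap I'}X\le\rk_IX+\rk_{I'}X.
\end{equation}

\begin{lemma}\label{lem.split}
Every paired module decomposes as $X\cong\one^{\oplus a}\oplus X^\circ$ with $a=\rk_\m X$ and $\fv(X^\circ)\subset\m$. In particular, $\rk_IX-\lambda(R/I)\rk_\m X=\rk_IX^\circ\geq0$.
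\end{lemma}
\begin{proof}
A matrix of $X$ has an invertible $a\times a$ submatrix. Hence there are $x_1,\dots,x_a\in N$ and $\mu_1,\dots,\mu_a\in\Lambda$ such that $\big(\mu_i(x_j)\big)$ is the identity. Then $N=\bigoplus_jRx_j\oplus\bigcap_i\ker\mu_i$. Each $\mu\in\Lambda$ is the sum of $\sum_i\mu(x_i)\mu_i$ and an element of $\Lambda$ that kills all the $x_j$. This gives the decomposition, and $\rk_\m X^\circ=0$ by additivity.
\end{proof}

The numbers $\rk_IX^\circ$, and therefore the ideal $\fv(X^\circ)$, do not depend on the decomposition.

\begin{lemma}\label{lem.matrix}
Let $A$ be a matrix of rank $h$ over a local domain $R$. There are $0\neq c\in R$ and a constant $C$ such that, for all open ideals $I$,
\[
\big|\lambda\big(\im(A\bmod I)\big)-h\,\lambda(R/I)\big|\le C\,\lambda\big(R/(I,c)\big).
\]
\end{lemma}
\begin{proof}
Let $E$ be the $h\times h$ identity matrix. Working over the field of fractions and clearing denominators, we find $c\neq0$ and matrices over $R$ with $PAQ=cE$ and $P'EQ'=cA$. Multiplying by a matrix on either side does not increase the length of the image. Multiplying by $c$ lowers the length of a submodule of $(R/I)^{\oplus g}$ by at most $g\,\lambda(0:_{R/I}c)=g\,\lambda\big(R/(I,c)\big)$. The two identities thus give the two bounds.
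\end{proof}

\begin{lemma}\label{lem.rank}
Let $X=(N,\Lambda)$ be a paired module over a local domain $R$, with matrix of rank $h$. There is a constant $C$ such that
\[
\big|\rk_I(F^e_*N,\sE\Lambda)-h\rk_I(F^e_*R,\sE)\big|\le C\,\lambda(R/I)\,q^{\delta-1}
\]
for all $e$, all open ideals $I$, and all subgroups $\sE\subset\Hom_R(F^e_*R,R)$ that are closed under premultiplication by elements of $R$.
\end{lemma}
\begin{proof}
The ideal $I'\coloneqq\{x\in R\mid\sE(x)\subset I\}$ contains $I^{[q]}$, and
\[
\rk_I(F^e_*N,\sE\Lambda)=[k:k^q]\rk_{I'}X,\qquad\rk_I(F^e_*R,\sE)=[k:k^q]\,\lambda(R/I').
\]
Apply Lemma~\ref{lem.matrix} to $I'$. To bound the error, filter $R/I$ by copies of $k$ to get
\[
\lambda\big(R/(I',c)\big)\le\lambda\big(R/(I^{[q]},c)\big)\le\lambda(R/I)\,\lambda\big(R/(\m^{[q]},c)\big).
\]
The last factor is $O(q^{\dim R-1})$.
\end{proof}

\subsection{Cartier algebras and their invariants}\label{sec.cartier}
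A \emph{Cartier algebra} on a local ring $R$ is a graded subring $\sC\subset\bigoplus_{e\geq0}\Hom_R(F^e_*R,R)$ with $\sC_0=R$. We view its elements as additive maps $R\to R$, multiplied by composition. (An abstract Cartier algebra acting on $R$ may be replaced by its image.) Let $\sC^{(n)}\coloneqq\bigoplus_m\sC_n^m$ be the subalgebra generated by $\sC_n$. We say that $\sC$ is \emph{generated in degree $n$} if $\sC=\sC^{(n)}$. For an open ideal $I$, put
\[
a_e(I,\sC)\coloneqq\rk_I(F^e_*R,\sC_e),\qquad s_I(R,\sC)\coloneqq\limsup_e\frac{a_e(I,\sC)}{q^\delta}<\infty.
\]
Then $a_e(\sC)\coloneqq a_e(\m,\sC)$ is the $e$-th splitting number and $s(R,\sC)\coloneqq s_\m(R,\sC)$ is the $F$-signature. For the full Cartier algebra we write $s(R)$.

An ideal $\fa$ is \emph{compatible} if $\sC_e(\fa)\subset\fa$ for all $e$. If $\fa$ is also proper, $\sC$ induces a Cartier algebra $\bar\sC$ on $R/\fa$, with the same numbers $a_e(I,-)$ for $I\supset\fa$. The splitting prime is $\beta(R,\sC)\coloneqq\{x\mid\sC_e(x)\subset\m\text{ for all }e>0\}$. The pair is $F$-pure if this ideal is proper, and $F$-regular if it is zero. We use the following results from \cite[\S\S2--4]{BST12}.
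\begin{enumerate}[(i)]
\item If $(R,\sC)$ is $F$-pure, then $a_e(\sC)/q^\delta$ tends to $s(R,\sC)$ as $e\to\infty$ in the semigroup $\{e\mid a_e(\sC)\neq0\}$. Otherwise $a_e(\sC)=0$ for all $e>0$.
\item We have $s(R,\sC)>0$ if and only if $(R,\sC)$ is $F$-regular.
\item If $(R,\sC)$ is $F$-pure, then $\beta(R,\sC)$ is prime and is the largest proper compatible ideal. Further, $r(R,\sC)\coloneqq s\big(R/\beta(R,\sC),\bar\sC\big)$ is positive.
\end{enumerate}

\begin{lemma}\label{lem.uniform}
Let $\sC$ be a Cartier algebra on a local domain $R$.
\begin{enumerate}[(a)]
\item Suppose that $\sC_{n_0}\neq0$ with $n_0>0$. There is a constant $C$ such that, for all open ideals $I$, all positive multiples $n$ of $n_0$, and all $m\geq1$,
\[
\frac{a_{mn}(I,\sC)}{p^{mn\delta}}\geq\frac{a_{mn}(I,\sC^{(n)})}{p^{mn\delta}}\geq\frac{a_n(I,\sC)}{p^{n\delta}}-\frac{C\,\lambda(R/I)}{p^n}.
\]
\item For every open ideal $I$,
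\[
s_I(R,\sC^{(n)})=\lim_{m\to\infty}\frac{a_{mn}(I,\sC^{(n)})}{p^{mn\delta}},\qquad s_I(R,\sC)=\lim_e\frac{a_e(I,\sC)}{q^\delta}=\lim_ns_I(R,\sC^{(n)}).
\]
\end{enumerate}
For $I=\m$, part (b) holds over every local ring.
\end{lemma}
\begin{proof}
Choose $\psi\in\sC_{n_0}$ and $y\in R$ with $\psi(y)\neq0$. For $x\neq0$ we have $\psi(x^{p^{n_0}}y)=x\psi(y)\neq0$, so $\sC_{n_0}(x)\neq0$. Hence a matrix of $X\coloneqq(F^{n_0}_*R,\sC_{n_0})$ has rank $p^{n_0\delta}$. Put $e_i\coloneqq n+in_0$ and $b_i\coloneqq p^{-e_i\delta}\rk_I(F^{e_i}_*R,\sC_n\sC_{n_0}^i)$. Lemma~\ref{lem.rank}, applied to $X$, gives
\begin{equation}\label{eq.cauchy}
|b_{i+1}-b_i|\le C'\lambda(R/I)\,p^{-e_i}
\end{equation}
with $C'$ depending only on $X$. Summing over $i$ and using $\sC_n\sC_{n_0}^{(m-1)n/n_0}\subset\sC_n^m\subset\sC_{mn}$ proves (a).

The first formula in (b) is trivial if $\sC_n=0$, and otherwise follows from \eqref{eq.cauchy} with $n_0=n$. For the second we may assume that some $n_0$ as in (a) exists. For multiples $n$ of $n_0$, we then have
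\[
\liminf_e\frac{a_e(I,\sC)}{q^\delta}\geq s_I(R,\sC^{(n)})\geq\frac{a_n(I,\sC)}{p^{n\delta}}-\frac{C\,\lambda(R/I)}{p^n}.
\]
Taking $\limsup_n$ shows that $\lim_ea_e(I,\sC)/q^\delta$ exists, and then the middle term has the same limit. Finally, if $R$ is not a domain then no Cartier algebra on it is $F$-regular, so the last assertion follows from (i) and (ii).
\end{proof}

\section{The signature ideal}

Let $\sD$ be a Cartier algebra on a local ring $(S,\n,l)$. Put $X_e\coloneqq(F^e_*S,\sD_e)^\circ$. By Lemma~\ref{lem.split} and the convergence of $a_e(\sD)/q^\delta$, every open ideal $J$ satisfies
\begin{equation}\label{eq.excess}
\varepsilon(J)\coloneqq s_J(S,\sD)-\lambda(S/J)\,s(S,\sD)=\limsup_e\frac{\rk_JX_e}{q^\delta}\geq0.
\end{equation}

\begin{defprop}\label{def.ideal}
There is a unique ideal $\fj=\fj(S,\sD)\subset\hat S$ such that, for every open ideal $J\subset S$,
\[
\varepsilon(J)=0\iff\fj\subset J\hat S.
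\]
It is contained in $\n\hat S$. We call it the \emph{signature ideal} of $(S,\sD)$.
\end{defprop}
\begin{proof}
The open ideals with $\varepsilon(J)=0$ include $\n$. By \eqref{eq.subadd} and \eqref{eq.excess}, they are closed under finite intersections and under passing to larger ideals. Since $S/\n^a$ is artinian, there is a smallest such ideal $J_a$ containing $\n^a$. The $J_a$ decrease, and we put $\fj\coloneqq\bigcap_aJ_a\hat S$. If $\varepsilon(J)=0$, then $J\supset J_a$ for $a\gg0$. Conversely, if $\fj\subset J\hat S$, Chevalley's lemma in $\hat S/\fj$ gives $J_a\subset J$ for $a\gg0$, so $\varepsilon(J)=0$. Uniqueness follows from Krull's intersection theorem.
\end{proof}

\begin{theorem}\label{thm.ideal}
Suppose that $S$ is a complete domain and that $\sD_e\neq0$ for some $e>0$.
\begin{enumerate}[(a)]
\item A prime $\p$ contains $\fj$ if and only if $s(S_\p,\sD_\p)=s(S,\sD)$. For all other primes, $s(S_\p,\sD_\p)>s(S,\sD)$.
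\item If $s(S,\sD)=0$, then $\fj$ is the test ideal $\tau(S,\sD)$, that is, the smallest nonzero compatible ideal.
\item If $s(S,\sD)>0$ and $\sD$ is either full or generated in one degree, then $\fj=\sum_e\fv(X_e)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Proof of (a):} Let $h_e(\p)$ be the rank over $\kappa(\p)$ of a matrix of $X_e$. Then $a_e(\sD_\p)=a_e(\sD)+h_e(\p)$. Since $\delta(S_\p)=\delta(S)$, we get
\[
s(S_\p,\sD_\p)-s(S,\sD)=\lim_eh_e(\p)/q^\delta\geq0.
\]
We may assume that $\p\neq\n$.

Suppose that this limit is zero. The prime $\p$ is the intersection of the primes $\p'\supset\p$ with $\dim S/\p'=1$, and $h_e(\p')\le h_e(\p)$. To prove $\fj\subset\p$, we may therefore assume that $\dim S/\p=1$. The normalization $V$ of $S/\p$ is then a discrete valuation ring, finite over $S$. Let $\pi$ be a uniformizer and let $J\subset S$ be the preimage of $\pi^aV$. The image of a matrix of $X_e$ over $S/J$ embeds in its image over $V/\pi^a$. By the Smith normal form, the latter has length at most $h_e(\p)\,\lambda_S(V/\pi^a)$. Thus $\varepsilon(J)=0$ and $\fj\subset J$. Letting $a\to\infty$ gives $\fj\subset\p$.

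Conversely, suppose that $\fj\subset\p$ and put $J\coloneqq\p+\n^a$. Then $\varepsilon(J)=0$. By Lemma~\ref{lem.uniform}(a), for sufficiently divisible $n$,
\[
s(S,\sD)=\frac{s_J(S,\sD)}{\lambda(S/J)}\geq\frac{a_n(J,\sD)}{p^{n\delta}\lambda(S/J)}-\frac{C}{p^n}
\]
with $C$ independent of $a$ and $n$. Lemma~\ref{lem.matrix} over $S/\p$ shows that $a_n(J,\sD)/\lambda(S/J)$ tends to $a_n(\sD_\p)$ as $a\to\infty$, because $\lambda\big(S/(J,c)\big)=O(a^{\dim S/\p-1})$ for $c\notin\p$. Taking the limit over $n$ gives $s(S,\sD)\geq s(S_\p,\sD_\p)$.

\emph{Proof of (b):} Here $\varepsilon(J)=s_J(S,\sD)$. Write $J^{\langle e\rangle}\coloneqq\{x\mid\sD_e(x)\subset J\}$. Let $\fa\neq0$ be compatible and let $J\supset\fa$ be open. Then $J^{\langle e\rangle}\supset\fa+J^{[q]}$, so $a_e(J,\sD)=O(q^{\delta-1})$ and $\fj\subset J$. Hence $\fj\subset\fa$. The $F$-signature at the generic point is $1$, so $\fj\neq0$ by (a).

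It remains to see that $\fj$ is compatible. Let $J\supset\fj$ be open, and let $e>0$ satisfy $\sD_e\neq0$. For multiples $e'$ of $e$, the inclusion $\sD_e\sD_{e'}\subset\sD_{e+e'}$ gives
\[
[l:l^q]\,a_{e'}(J^{\langle e\rangle},\sD)\le a_{e+e'}(J,\sD)=O(p^{e'(\delta-1)}).
\]
The last bound follows from $s_J(S,\sD)=0$ and Lemma~\ref{lem.uniform}(a) with $n_0=e$. Hence $\varepsilon(J^{\langle e\rangle})=0$, which means that $\sD_e(\fj)\subset J$. Intersecting over all such $J$ gives $\sD_e(\fj)\subset\fj$.

\emph{Proof of (c):} If $J$ contains every $\fv(X_e)$, then $\varepsilon(J)=0$ by \eqref{eq.excess}. For the converse, let $n$ be the generating degree, or $n=1$ in the full case. If $n\nmid e$ then $\fv(X_e)=0$, so let $e,e'$ be multiples of $n$. Applying $F^e_*$ to the decomposition of $(F^{e'}_*S,\sD_{e'})$ in Lemma~\ref{lem.split}, we see that $(F^{e+e'}_*S,\sD_{e+e'})$ has $a_{e'}(\sD)$ copies of $(F^e_*S,\sD_e)$ as a direct summand. This uses that $\sD_{e+e'}=\sD_e\sD_{e'}$, or that $\sD$ is full. The function $\rk_J-\lambda(S/J)\rk_\n$ is additive and nonnegative, so $\rk_JX_{e+e'}\geq a_{e'}(\sD)\rk_JX_e$. Letting $e'\to\infty$ yields
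\[
\varepsilon(J)\geq s(S,\sD)\,q^{-\delta}\rk_JX_e.
\]
Thus $\varepsilon(J)=0$ forces $\fv(X_e)\subset J$.
\end{proof}

\begin{remark}
For the full Cartier algebra of an $F$-regular ring, (a) and (c) together say that $s(S_\p)=s(S)$ if and only if all splitting numbers of $S_\p$ and $S$ agree. That statement is due to Polstra and Smirnov \cite{PS21}. The ideal $\fj$ puts a scheme structure on this locus, which need not be reduced (Example~\ref{ex.nonreduced}).
\end{remark}

\section{Transformation rules along an arbitrary section}

\begin{setup}\label{set.main}
Let $(R,\m,k)\subset(S,\n,l)$ be a finite local extension, defining a cover $f$. Suppose that $R$ is a domain with field of fractions $K$, and put $L\coloneqq S\otimes_RK$. Let $T\in\Hom_R(S,R)$ be such that $T(xS)\neq0$ for all $0\neq x\in S$. Equivalently, $1\mapsto T$ defines an injective generic isomorphism $S\to\Hom_R(S,R)$, as in \cite[\S3]{CRS23}.

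Let $\sC$ be a \emph{$T$-transposable} Cartier algebra on $R$: for each $\varphi\in\sC_e$ there is $\varphi^\top\in\Hom_S(F^e_*S,S)$ with $T\varphi^\top=\varphi T$. The map $\varphi^\top$ is unique, so transposition respects sums and products. Let $\sD=f^*\sC$ be the Cartier algebra on $S$ with $\sD_e=\sum_{\varphi\in\sC_e}\varphi^\top S$. Then
\begin{equation}\label{eq.transpose}
T\sD_e=\sC_eTS\quad\text{and}\quad\sD^{(n)}=f^*\big(\sC^{(n)}\big).
\end{equation}
For an ideal $I\subset R$, put $I^T\coloneqq\{x\in S\mid T(xS)\subset I\}$. This is the largest ideal of $S$ that $T$ maps into $I$. Set $\eta\coloneqq\lambda_R(S/\m^T)$.
\end{setup}

A paired $S$-module $X=(N,\Lambda)$ gives a paired $R$-module $f_*X\coloneqq(N,T\Lambda)$. The operation $f_*$ commutes with direct sums. Since $\Lambda(x)$ is an ideal of $S$ for each $x\in N$, every open ideal $I\subset R$ satisfies
\begin{equation}\label{eq.push}
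\rk_If_*X=[l:k]\rk_{I^T}X.
\end{equation}
In particular, $\eta=\rk_\m f_*\one$ is the rank of the form $T(xy)$ modulo $\m$.

\subsection{The optimal hypothesis}

\begin{proposition}\label{pro.relative}
In Setup~\ref{set.main}, every open ideal $I\subset R$ satisfies
\[
[l:k]\,a_e(I^T,\sD)=[L:K]\,a_e(I,\sC)+O(q^{\delta-1}).
\]
Hence $[l:k]\,s_{I^T}(S,\sD)=[L:K]\,s_I(R,\sC)$.
\end{proposition}
\begin{proof}
By \eqref{eq.push} and \eqref{eq.transpose}, the left-hand side is $\rk_I(F^e_*S,\sC_eTS)$. A matrix of the paired $R$-module $(S,TS)$ has rank $[L:K]$, so Lemma~\ref{lem.rank} applies.
\end{proof}

\begin{theorem}\label{thm.criterion}
In Setup~\ref{set.main}, we have $\eta\cdot s(S,\sD)\le[L:K]\cdot s(R,\sC)$. Equality holds if and only if the completion $\hat T$ of $T$ maps $\fj(S,\sD)$ into $\m\hat R$.
\end{theorem}
\begin{proof}
Proposition~\ref{pro.relative} with $I=\m$ and \eqref{eq.excess} give
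\[
[L:K]\,s(R,\sC)=\eta\,s(S,\sD)+[l:k]\,\varepsilon(\m^T).
\]
The last term is nonnegative, and it vanishes if and only if $\fj(S,\sD)\subset\m^T\hat S$. Since $S/\m S=\hat S/\m\hat S$, the ideal $\m^T\hat S$ is the largest one that $\hat T$ maps into $\m\hat R$.
\end{proof}

In the case of equality, signature ideals obey a rule like the one for test ideals in \cite{ST14,CRS23}.

\begin{corollary}
In Setup~\ref{set.main}, suppose that $R$ is complete and $\eta\,s(S,\sD)=[L:K]\,s(R,\sC)>0$. Then
\[
\fj(R,\sC)=T\big(\fj(S,\sD)\big)+\fv\big((f_*\one)^\circ\big).
\]
\end{corollary}
\begin{proof}
For an open ideal $I\subset R$, Proposition~\ref{pro.relative} and the hypothesis give
\[
[L:K]\,\varepsilon(I)=[l:k]\,\varepsilon(I^T)+s(S,\sD)\big(\lambda_R(S/I^T)-\eta\,\lambda(R/I)\big).
\]
The last factor is $\rk_I(f_*\one)^\circ$ by Lemma~\ref{lem.split}. Hence both sides of the asserted equality lie in the same open ideals.
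\end{proof}

\subsection{The exact rule for $F$-signatures}
To compute the defect in Theorem~\ref{thm.criterion}, we sort the summands of $F^e_*S$ by the last step at which they were free.

\begin{lemma}[{cf.\ \cite[\S2]{GHK26}}]\label{lem.renewal}
Let $\FF$ be an operation on isomorphism classes of paired $S$-modules that commutes with direct sums. Put $N_0\coloneqq\one$, $N_{j+1}\coloneqq(\FF N_j)^\circ$, and $\alpha_m\coloneqq\rk_\n\FF^m\one$. Then
\[
\FF^m\one\cong\bigoplus_{j=0}^mN_j^{\oplus\alpha_{m-j}}.
\]
\end{lemma}
\begin{proof}
The case $m=0$ is clear. Apply $\FF$ to the formula for $m$ and decompose each $\FF N_j$ by Lemma~\ref{lem.split}. We obtain $\FF^{m+1}\one\cong\one^{\oplus b}\oplus\bigoplus_{j=0}^mN_{j+1}^{\oplus\alpha_{m-j}}$ for some $b$. Applying $\rk_\n$ shows that $b=\alpha_{m+1}$.
\end{proof}

\begin{lemma}\label{lem.sequences}
Let $u_m,w_j$ be nonnegative real numbers with $w_0>0$, and put $v_m\coloneqq\sum_{j=0}^mu_{m-j}w_j$. If $u_m$ and $v_m$ have finite limits $u$ and $v$, then $u=v/\sum_jw_j$, where $v/\infty=0$.
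\end{lemma}
\begin{proof}
If $\sum_jw_j<\infty$, use dominated convergence. Otherwise, the inequalities $v\geq u\sum_{j\le b}w_j$, valid for all $b$, force $u=0$.
\end{proof}

\begin{definition}\label{def.rho}
Work in Setup~\ref{set.main}, and fix $n\geq1$ and an open ideal $I\subset R$. Let $N_j$ be as in Lemma~\ref{lem.renewal} for the operation $\FF(N,\Lambda)\coloneqq(F^n_*N,\sD_n\Lambda)$. Put
\[
t_j\coloneqq\rk_If_*N_j,\qquad\rho_n(I)\coloneqq\sum_{j\geq0}\frac{t_j}{p^{nj\delta}},\qquad\rho(I)\coloneqq\liminf_n\rho_n(I)\in[0,\infty].
\]
\end{definition}

Here $\FF^m\one=(F^{mn}_*S,\sD_n^m)$. Applying \eqref{eq.push} to Lemma~\ref{lem.renewal}, we find
\begin{equation}\label{eq.convolution}
[l:k]\,a_{mn}\big(I^T,\sD^{(n)}\big)=\sum_{j=0}^ma_{(m-j)n}\big(\sD^{(n)}\big)\,t_j.
\end{equation}
These identities determine the $t_j$, which are therefore independent of the chosen decompositions.

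\begin{theorem}\label{thm.exact}
In Setup~\ref{set.main}, let $I\subset R$ be an open ideal with $T(S)\not\subset I$. Then
\begin{equation}\label{eq.exact}
s(S,\sD)=\frac{[L:K]}{\rho(I)}\cdot s_I(R,\sC).
\end{equation}
Moreover:
\begin{enumerate}[(a)]
\item If $s_I(R,\sC)>0$, then $\rho(I)=\lim_n\rho_n(I)$.
\item If $\sC$ is generated in degree $n$, then \eqref{eq.exact} holds with $\rho_n(I)$ in place of $\rho(I)$.
\item If $T(\n)\subset I$, then $\rho(I)=[l:k]$. Otherwise $\rho(I)\geq\lambda_R(S/I^T)\geq2[l:k]$.
\end{enumerate}
\end{theorem}
\begin{proof}
The ideal $I^T$ is proper, so $t_0=\lambda_R(S/I^T)>0$. Fix $n$ and divide \eqref{eq.convolution} by $p^{mn\delta}$. The result has the form in Lemma~\ref{lem.sequences}, with
\[
u_m=\frac{a_{mn}(\sD^{(n)})}{p^{mn\delta}},\qquad v_m=\frac{[l:k]\,a_{mn}(I^T,\sD^{(n)})}{p^{mn\delta}},\qquad w_j=\frac{t_j}{p^{nj\delta}}.
\]
By Lemma~\ref{lem.uniform}(b), $u_m\to s(S,\sD^{(n)})$. By the same lemma and Proposition~\ref{pro.relative} for $\sC^{(n)}$, we have $v_m\to[L:K]\,s_I(R,\sC^{(n)})$. Hence
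\begin{equation}\label{eq.leveln}
s(S,\sD^{(n)})=\frac{[L:K]}{\rho_n(I)}\cdot s_I(R,\sC^{(n)}).
\end{equation}
This proves (b).

As $n$ becomes more divisible, the two signatures in \eqref{eq.leveln} tend to $s(S,\sD)$ and $s_I(R,\sC)$, again by Lemma~\ref{lem.uniform}(b). If $s_I(R,\sC)=0$, then both sides of \eqref{eq.exact} vanish, since $\rho_n(I)\geq1$. Otherwise \eqref{eq.leveln} shows that $1/\rho_n(I)$ converges, which proves (a) and \eqref{eq.exact}.

For (c), suppose that $T(\n)\subset I$. Then $I^T=\n$, so \eqref{eq.push} gives $t_0=[l:k]$ and $t_j=0$ for $j\geq1$. If instead $T(\n)\not\subset I$, then $I^T\subsetneq\n$, and $\rho_n(I)\geq t_0\geq2[l:k]$ for all $n$.
\end{proof}

Since $T\neq0$, the theorem always applies to $I=\m^a$ for $a\gg0$.

\subsection{The exact rule for splitting primes and ratios}
Work in Setup~\ref{set.main} with $T$ surjective. If $(R,\sC)$ is not $F$-pure, then $T\sD_e(S)\subset\m$ for $e>0$ by \eqref{eq.transpose}, so $(S,\sD)$ is not $F$-pure either. Suppose then that $(R,\sC)$ is $F$-pure, and put $\p\coloneqq\beta(R,\sC)$ and $\q\coloneqq\beta(S,\sD)$. With $t_j$ as in Definition~\ref{def.rho} for the integer $n$ and the ideal $I=\m$, set
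\[
\bar\rho_n\coloneqq\sum_{j\geq0}\frac{t_j}{p^{nj\delta(R/\p)}},\qquad\bar\rho\coloneqq\liminf_n\bar\rho_n.
\]

\begin{theorem}\label{thm.ratio}
With notation as above, the following are equivalent:
\[
\textup{(a)}\ \ \bar\rho<\infty;\qquad\textup{(b)}\ \ \q=\p^T;\qquad\textup{(c)}\ \ \q\cap R=\p.
\]
When they hold,
\[
\bar\rho\cdot r(S,\sD)=[\kappa(\q):\kappa(\p)]\cdot r(R,\sC).
\]
In all cases $\bar\rho=\lim_n\bar\rho_n$, and $\bar\rho=\bar\rho_n$ if $\sC$ is generated in degree $n$.
\end{theorem}
\begin{proof}
As $T$ is surjective, $\p^T\cap R=\p$. By \eqref{eq.transpose}, $T$ maps the ideal $\sD_e(\p^T)$ into $\sC_e(\p)\subset\p$. Hence $\p^T$ is a proper compatible ideal, and $\p^T\subset\q$. The map $T$ and all transposes descend to the extension
\[
\bar R\coloneqq R/\p\subset\bar S\coloneqq S/\p^T.
\]
By the definition of $\p^T$, this extension again satisfies Setup~\ref{set.main}. Since $\p^T\subset\m^T$, passing to it changes none of the numbers $a_e$ in \eqref{eq.convolution} for $I=\m$. So the $t_j$ do not change, and $\bar\rho$ is the invariant $\rho(\m/\p)$ of $\bar R\subset\bar S$. Theorem~\ref{thm.exact} now gives
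\begin{equation}\label{eq.bar}
s(\bar S,\bar\sD)=\frac{\operatorname{rank}_{\bar R}\bar S}{\bar\rho}\cdot r(R,\sC).
\end{equation}
It also gives the last sentence of the statement, because $r(R,\sC)>0$.

By \eqref{eq.bar}, (a) holds if and only if $(\bar S,\bar\sD)$ is $F$-regular. The splitting prime of this pair is $\q/\p^T$, so (a) is equivalent to (b). Clearly (b) implies (c). If (c) holds, then $\q$ is proper and $\dim S/\q=\dim\bar R=\dim\bar S$. The rings $S/\q$ and $\bar S$ have the same splitting numbers, so $s(\bar S,\bar\sD)=r(S,\sD)>0$, which gives (a). Under these conditions $\bar S=S/\q$, and \eqref{eq.bar} is the asserted formula.
\end{proof}

We obtain \cite[Theorem C]{CRS23} together with its converse.

\begin{corollary}\label{cor.converse}
Work in Setup~\ref{set.main}.
\begin{enumerate}[(a)]
\item If $(R,\sC)$ is $F$-pure and $T$ is surjective, then \eqref{eq.oldratio} holds if and only if $T(\n)\subset\m$.
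\item Condition \eqref{eq.H} implies \eqref{eq.oldsig}. The converse holds if $(R,\sC)$ is $F$-regular.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm.ratio}, \eqref{eq.oldratio} holds exactly when $\bar\rho=[l:k]$. By Theorem~\ref{thm.exact}(c) for $\bar R\subset\bar S$, this means $T(\n)\subset\m$. The first assertion of (b) is Theorem~\ref{thm.exact} with $I=\m$. If $s(R,\sC)>0$, then $\m^T\neq S$ by Proposition~\ref{pro.relative}, so $T$ is surjective. Then \eqref{eq.oldsig} forces $\rho(\m)=[l:k]$, and so $T(\n)\subset\m$.
\end{proof}

\begin{remark}\label{rem.wildratio}
For arbitrary $T$, let $\p$ be any compatible prime with $T(S)\not\subset\p$, and let $I$ be an open ideal of $R/\p$ with $s_I(R/\p,\bar\sC)>0$. We still have $\p^T\cap R=\p$, and $I$ does not contain the image of $T(S)$ by Proposition~\ref{pro.relative}. So the proof of Theorem~\ref{thm.ratio} applies, with $\bar\rho$ replaced by the invariant $\rho(I)$ of $R/\p\subset S/\p^T$ and $r(R,\sC)$ replaced by $s_I(R/\p,\bar\sC)$. This computes $r(S,\sD)$ only if $T(S)\not\subset\q$.
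\end{remark}

\section{Transformation rules for full Cartier algebras}

In this section no map $T$ is chosen, and $\frk_R$ denotes the largest rank of a free $R$-summand.

\subsection{Covers without transposability}
Let $S$ be a local domain. Put $M_0\coloneqq S$, and define $M_{j+1}$ by writing $F_*M_j$ as the direct sum of a free $S$-module and a module $M_{j+1}$ without free summands.

\begin{theorem}\label{thm.full}
Let $R\subset S$ be a finite local extension of domains that splits as a map of $R$-modules. Then
\[
s(S)=[L:K]\cdot s(R)\Big/\sum_{j\geq0}\frac{\frk_RM_j}{p^{j\delta}}.
\]
In particular, if $S$ is $F$-regular, then $\frk_R(S)\,s(S)=[L:K]\,s(R)$ if and only if no $M_j$ with $j\geq1$ has a free $R$-summand.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem.renewal} to $\FF(N,\Lambda)\coloneqq\big(F_*N,\Hom_S(F_*N,S)\big)$, taking $M_j$ as the module underlying $N_j$. It gives
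\[
\frk_RF^e_*S=\sum_{j=0}^e\frk_S(F^{e-j}_*S)\frk_RM_j.
\]
By \cite[Theorem 4.11]{Tuc12}, $q^{-\delta}\frk_RF^e_*S$ tends to $[L:K]\,s(R)$. Since $\frk_RM_0>0$, Lemma~\ref{lem.sequences} applies.
\end{proof}

\subsection{Wild covers}
Let $(R,\m,k)\subset(S,\n,l)$ be a finite extension of henselian normal local domains. It is \emph{quasi-\'etale} if it is \'etale over an open set $U\subset\Spec R$ containing all points of codimension at most one. It is a \emph{quasi-torsor} if a finite group scheme $G$ over a subfield $k_0\subset R$ acts on the $R$-algebra $S$ and makes $f$ a $G$-torsor over such an open set.

\begin{theorem}\label{thm.wild}
Suppose that $R\subset S$ is quasi-\'etale, or a quasi-torsor for which $\n$ is $G$-stable. Let $M\not\subset\n$ be an indecomposable summand of the $R$-module $S$. Write $\#(Y)$ for the multiplicity of $M$ in the Krull--Schmidt decomposition of an $R$-module $Y$. Then $\#(F^e_*R)/q^\delta$ converges, and
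\[
\#(S)\cdot s(S)=[L:K]\cdot\lim_{e\to\infty}\frac{\#(F^e_*R)}{q^\delta}.
\]
\end{theorem}
\begin{proof}
Suppose first that the cover is quasi-\'etale and $s(S)=0$. The relative Frobenius is an isomorphism over $U$, so $F^e_*S$ is the reflexive hull of $S\otimes_RF^e_*R$. Since $M\not\subset\n$, the reflexive hull of $S\otimes_RM$ maps onto $S$. Hence $\#(F^e_*R)\le\frk_SF^e_*S$, and both sides of the formula vanish. In the quasi-\'etale case we may thus assume that $S$ is $F$-regular.

\begin{claim}\label{cla.image}
If $N$ is an $S$-module without free summands, every $R$-linear map $v\colon N\to S$ has image in $\n$.
\end{claim}
\begin{proof}[Proof of claim]
In the quasi-\'etale case, let $S'$ be the normalization of $R$ in a Galois closure of $L/K$. It is a local domain, finite over $S$. Choose Galois automorphisms $g_1,\dots,g_d$ that restrict to the $d=[L:K]$ embeddings of $L$. The resulting map $S'\otimes_RS\to(S')^{d}$ is an isomorphism over $U$, so its $S'$-dual is an isomorphism. That is, the $g_i$ form an $S'$-basis of $\Hom_R(S,S')$. For $x\in N$, there are therefore unique $v_i(x)\in S'$ with
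\[
v(yx)=\sum_iv_i(x)\,g_i(y)\quad\text{for all }y\in S.
\]
By uniqueness, $g_i^{-1}v_i\colon N\to S'$ is $S$-linear. As $S$ is $F$-regular, there is an $S$-linear retraction $S'\to S$. If $g_i^{-1}v_i(x)$ were a unit, dividing by it and composing with the retraction would give a surjection $N\to S$. So no $v_i(x)$ is a unit, and neither is $v(x)=\sum_iv_i(x)$.

In the quasi-torsor case, the Hopf algebra $H$ dual to $\mathcal O(G)$ acts on $S$ by $R$-linear maps preserving $\n$. Consider the map
\[
H\otimes_{k_0}S\to\Hom_R(S,S),\qquad h\otimes y\mapsto h(y\cdot-).
\]
Since the antipode is bijective, multiplication identifies $H\otimes_{k_0}S$ with the smash product of $S$ and $H$. The map is thus an isomorphism over $U$, where the extension is Hopf--Galois \cite[Theorem 8.3.3]{Mon93}. Both sides are reflexive $R$-modules, so it is an isomorphism. Let $h_i$ be a basis of $H$. There are unique $v_i(x)\in S$ with $v(yx)=\sum_ih_i\big(v_i(x)y\big)$ for all $y\in S$, and each $v_i\colon N\to S$ is $S$-linear. Hence $v_i(N)\subset\n$, and so $v(N)\subset\n$.
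\end{proof}

\begin{claim}\label{cla.rank}
We have $\#(F^e_*S)=[L:K]\,\#(F^e_*R)+O(q^{\delta-1})$.
\end{claim}
\begin{proof}[Proof of claim]
The ring $\End_R(M)$ is local; let $D$ be its residue division ring. For an $R$-module $Y$, the maps $M\to Y$ that are not split injections form a submodule of $\Hom_R(M,Y)$. The quotient $\Phi(Y)$ is a functor of $Y$, with $\dim_k\Phi(Y)=\#(Y)\dim_kD$. Fix $x\in M\smallsetminus\m M$, and let $\Psi(Y)\subset Y/\m Y$ consist of the classes of $u(x)$ for $u\in\Hom_R(M,Y)$. A split injection $u$ has $u(x)\notin\m Y$, so $\Phi(Y)$ is naturally a quotient of $\Psi(Y)$. For an endomorphism $\gamma$ of $Y$, it follows that
\[
\dim_k\coker\Phi(\gamma)\le\dim_k\coker\Psi(\gamma)=\dim_k\ker\Psi(\gamma)\le\dim_k\ker(\gamma\otimes k)=\dim_k\coker(\gamma\otimes k).
\]
Let $Y_1,Y_2$ be the modules $S$ and $R^{\oplus[L:K]}$, in either order. For some $0\neq c\in R$, multiplication by $c$ on $Y_1$ factors through $Y_2$. Taking $\gamma=F^e_*c$ on $F^e_*Y_1$, we get
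\[
\dim_k\Phi(F^e_*Y_1)-\dim_k\Phi(F^e_*Y_2)\le[k:k^q]\,\lambda\big(Y_1/(\m^{[q]},c)Y_1\big)=O(q^{\delta-1}).\qedhere
\]
\end{proof}

Write $F^e_*S=S^{\oplus a}\oplus N$, where $N$ has no free $S$-summand. By Claim~\ref{cla.image}, $N$ does not map onto $M$, so $\#(N)=0$. Thus $\#(F^e_*S)=\#(S)\frk_SF^e_*S$, and Claim~\ref{cla.rank} finishes the proof.
\end{proof}

If $R\subset S$ splits, one may take $M=R$, and the limit is $s(R)$. This is the situation of \cite{CRST18,CR22}. For small linear actions on a power series ring, the theorem is contained in \cite{HS17,HK23}.

\section{Examples}

Let $k$ be a perfect field. In the examples below, $R$ and $S$ are Gorenstein and $T$ freely generates $\Hom_R(S,R)$. Every map $F^e_*R\to R$ is then transposable, and the transpose of a generator of $\Hom_R(F^e_*R,R)$ generates $\Hom_S(F^e_*S,S)$. In particular, the full Cartier algebra pulls back to the full Cartier algebra. We begin with the cover used in \cite[\S4]{CRS23} to show that \eqref{eq.oldsig} can fail.

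\begin{example}
Let $p$ be odd and $R=k[\![x^2,y^2]\!]\subset S=k[\![x^2,xy,y^2]\!]$. Let $W$ be the $S$-module of odd power series, and put $b_\pm\coloneqq(p^2\pm1)/2$. Sorting monomials by their exponents modulo $p$ gives
\[
F_*S\cong S^{\oplus b_+}\oplus W^{\oplus b_-},\qquad F_*W\cong S^{\oplus b_-}\oplus W^{\oplus b_+}.
\]
For $j\geq1$, the module $M_j$ is therefore the sum of $b_-b_+^{j-1}$ copies of $W$. Both $S$ and $W$ are free of rank $2$ over $R$. The series of Theorems~\ref{thm.exact} and \ref{thm.full} agree here, and their value is
\[
\rho=2+\sum_{j\geq1}\frac{2b_-b_+^{j-1}}{p^{2j}}=2+\frac{2b_-}{p^2-b_+}=4.
\]
The rule gives the known value $s(S)=\frac24\,s(R)=\frac12$.
\end{example}

\begin{example}\label{ex.range}
Let $R=k[\![x^2]\!]\subset S=k[\![x]\!]$, with $T(a+bx)=b$ for $a,b\in R$. For a real number $0\le t\le1/2$, put $\sC_e\coloneqq\Hom_R(F^e_*R,R)\cdot x^{2\lceil t(q-1)\rceil}$. Then $\sD_e=\Hom_S(F^e_*S,S)\cdot x^{2\lceil t(q-1)\rceil}$. Counting monomials gives $s(R,\sC)=1-t$ and $s(S,\sD)=1-2t$. By Theorem~\ref{thm.exact},
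\[
\rho(\m)=\frac{2(1-t)}{1-2t},
\]
which runs through $[2,\infty]$. Hence, for surjective $T$, the set of possible values of $\rho(\m)/[l:k]$ is exactly $\{1\}\cup[2,\infty]$.
\end{example}

\begin{example}\label{ex.nonreduced}
Let $p=2$ and, for $b\geq2$, let $S_b\coloneqq k[\![x,y,w,z]\!]/(xy+w^2+z^b)$. We first show that $s(S_b)=1/2$. By Fedder's description of $\Hom(F^e_*S_b,S_b)$ \cite{Fed83}, the $e$-th splitting number is the rank of multiplication by $(xy+w^2+z^b)^{q-1}$ on
\[
k[x,y]/(x^q,y^q)\otimes_kk[w,z]/(w^q,z^q).
\]
This rank depends only on the Jordan type of $g\coloneqq w^2+z^b$ on the second factor, which has dimension $q^2$. There $g^{q/2}=w^q+z^{bq/2}=0$, and the cokernel of $g$ has dimension at most $\dim_kk[w,z]/(g,z^q)=2q$. So $g$ has exactly $2q$ blocks, all of size $q/2$, as does $w^2$. Hence $S_b$ has the same splitting numbers as $k[\![x,y,w,z]\!]/(xy+w^2)$, whose $F$-signature is $1/2$.

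Now let $m\geq3$ be odd, and embed $R=S_3$ in $S=S_{3m}$ by $z\mapsto z^m$. Then $1,z,\dots,z^{m-1}$ is an $R$-basis of $S$. Let $T$ take the coefficient of $z^{m-1}$. We have $\m^T=\m S=(x,y,w,z^m)$ and $\eta=m=[L:K]$. For the full Cartier algebras, equality thus holds in Theorem~\ref{thm.criterion}, although $T(\n)=R$. It follows that the signature ideal $\fj$ of $S$ lies in $(x,y,w,z^m)$. On the other hand, $S$ has an isolated singularity, so $\sqrt\fj=\n$ by Theorem~\ref{thm.ideal}(a). The criterion in Theorem~A therefore becomes false if $\fj$ is replaced by its radical.
\end{example}

\end{document}
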